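\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{propn}[theorem]{\bf Proposition}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{corollary}[theorem]{\bf Corollary}

\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\rad}{\operatorname{rad}}

\begin{document}
\title[Stein's conjecture over function fields]{Failure of the one-weight form of Stein's conjecture for the ball multiplier over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Weighted inequalities, ball multiplier, Stein's conjecture, local fields}
\subjclass[2020]{42B15; 42B25; 43A70}

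\begin{abstract}
Stein asked whether the disc multiplier is controlled in weighted $L^2$ by a maximal function of Kakeya type. We show that over every local field of odd characteristic the answer is negative even for the weakest form of the question. In each dimension $n\geq 2$ there is a weight, all of whose positive powers satisfy the $A_1$ condition uniformly on lines, for which the ball multiplier is unbounded on weighted $L^2$. For $n\geq 3$ it is not even of weak type. Thus no power and no iterate of the universal maximal function controls the operator. The proof rests on a universality theorem: there are solutions of the Schr\"odinger equation which, at nearly all times, consist exactly of disjoint rescaled copies of any prescribed solution. The euclidean one-weight problem is not settled here.
\end{abstract}
\maketitle

\section{Introduction}

An inequality of the form
\begin{equation}\label{general}
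\int|Tf|^2w\leq C\int|f|^2\mathcal{M}w,
\end{equation}
valid for all weights $w$, says that the positive operator $\mathcal{M}$ accounts for every way in which $T$ can move mass. One usually has to enlarge the obvious geometric candidate for $\mathcal{M}$, either by inserting a power or by iterating. For the Hilbert transform, C\'ordoba and Fefferman \cite{CF} proved \eqref{general} with $\mathcal{M}w=(Mw^r)^{1/r}$, where $r>1$ and $M$ is the Hardy--Littlewood operator. For oscillatory convolution operators of finite type on the line, Bennett and Harrison \cite{BH} proved it with a maximal operator adapted to the phase, composed with six factors of $M$. Their work extends \cite{BCSV} and is developed further in \cite{B,BB}.

Behind these papers lies a question of Stein \cite{S}. Does \eqref{general} hold for the disc, or ball, multiplier $S$, with $\mathcal{M}$ some variant of the universal maximal operator
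$$
\cN w(x)=\sup_{R\ni x}\frac{1}{|R|}\int_Rw,
$$
in which $R$ runs over all parallelepipeds? The natural variants are $\cN_rw=(\cN w^r)^{1/r}$ and finite compositions of such operators. If any one of them works, then the following one-weight statement is true:
\begin{equation}\label{oneweight}
\cN_rw\leq C_rw\ \text{ for every }r<\infty\quad\Longrightarrow\quad S\text{ is bounded on }L^2(w).
\end{equation}
We therefore regard \eqref{oneweight} as the weakest form of Stein's conjecture.

The conjecture is true for radial weights, by work of Carbery, Romera and Soria \cite{CRS}. Related inequalities for Bochner--Riesz operators may be found in \cite{CS,LRS}. In the other direction, Cairo \cite{Ca} disproved the version for the extension operator, together with the Mizohata--Takeuchi conjecture. A power loss was then found by Cairo and Zhang \cite{CZ} for certain $C^k$ hypersurfaces, and by Cairo, Gottlieb Fenves, Kova\v{c}, Oliveira, Zakharov and Zhang \cite{C6} for the sphere and the paraboloid. These results concern a single X-ray transform of the first power of $w$, and they leave \eqref{oneweight} open. Indeed, Carbery, Iliopoulou and Wang \cite{CIW} showed that no power loss can occur in the Mizohata--Takeuchi problem for the sphere if one averages $w^{(n+1)/2}$ over tubes instead.

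The ball multiplier and the operator $\cN$ can be defined over any local field, and the fields of Laurent series provide the customary dyadic model for problems about wave packets. In this paper we disprove \eqref{oneweight} over all such fields of odd characteristic, in every dimension $n\geq2$. We have not been able to decide \eqref{oneweight} over $\R$.

\section{Statement of results}\label{statement}

Let $\F$ be the finite field with $q$ elements, $q$ odd, and let $\K=\F((X^{-1}))$. Write $\square$ for the set of nonzero squares in $\K$. We define the \emph{ball multiplier} on $L^2(\K^n)$ by
$$
\widehat{Sf}(\xi)=\one_\square(1-\xi_1^2-\cdots-\xi_n^2)\widehat{f}(\xi).
$$
With $\R$ in place of $\K$ this is the usual ball multiplier. A parallelepiped is the image of the unit cube under an invertible affine map, and $\cN$ and $\cN_r$ are defined as above.

\begin{theorem}\label{main}
Let $n\geq2$ and $\epsilon>0$. There is a locally integrable weight $w:\K^n\to[1,\infty)$ with
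\begin{equation}\label{A1}
\cN w\leq(1+\epsilon)w\qquad\text{and}\qquad\cN_rw\leq C_rw\quad(1\leq r<\infty)
\end{equation}
such that $S$ is not bounded on $L^2(w)$. If $n\geq3$, then $S$ does not map $L^2(w)$ boundedly into $L^{2,\infty}(w)$.
\end{theorem}

\begin{corollary}
Let $n\geq 2$. Inequality \eqref{general} fails for $T=S$ whenever $\mathcal{M}$ is a finite composition of operators $\cN_r$ with $r<\infty$. For $n\geq3$ so does its weak-type version.
\end{corollary}

Theorem \ref{main} comes from two statements about the Schr\"odinger equation, for which we need some notation. For $d\in\mathbb{Z}$ let
$$
B_d=\{x\in\K:\deg x<d\},\qquad \T=B_0,\qquad \A=\F[X],\qquad \A_d=\A\cap B_d.
$$
A \emph{ball} is a coset of some $B_d$, and Haar measure is normalised by $|\T|=1$. Let $[x]\in\A$ be the polynomial part of $x$, and $\res x$ the coefficient of $X^{-1}$. Fix a nontrivial additive character $\chi$ of $\F$, and use the character $e(x)=\chi(\res x)$ to define the Fourier transform. Put
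$$
E_\xi(x,t)=e(\xi x-\xi^2t/2),\qquad
\varphi_{a,b}(x,t)=\int_\T e(-a\eta)E_{b+\eta}(x,t)\,d\eta\quad(a,b\in\A).
$$
A \emph{wave} is a finite linear combination of the wave packets $\varphi_{a,b}$. It is the Fourier extension of a function on the parabola, and $\|u(\cdot,t)\|_2$ is independent of $t$ for every wave $u$. A \emph{chart} is an affine map
$$
\gamma(y,s)=(x_0+\alpha_1y+\alpha_2s,\;t_0+\alpha_3s),\qquad\alpha_1\alpha_3\neq0,
$$
and a \emph{box} is the image of $\T^2$ under a chart. We measure subsets of a line $\ell$ by means of any affine parametrisation of $\ell$.

\begin{theorem}\label{concentration}
Let $c_0=1/(2q^3)$. For each integer $G\geq0$ and each $0<\epsilon<1$ there are a nonzero wave $u$, a finite union of balls $T\subseteq\T$ with $|T|\geq1-\epsilon$, and sets
$$
\K\times\T\supseteq F_0\supseteq F_1\supseteq\cdots\supseteq F_G,
$$
each a finite disjoint union of boxes, with the following properties.
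\begin{itemize}
\item[(i)] If $R$ is one of the boxes of $F_j$, $j<G$, then every line $\ell$ satisfies
$$|\ell\cap R\cap F_{j+1}|\leq(1-c_0)|\ell\cap R|.$$
\item[(ii)] $u$ vanishes on $(\K\times T)\setminus F_G$.
\item[(iii)] For each $t\in T$, the ratio of any two nonzero values of $|u(\cdot,t)|$ is at most $C_0^G$, where $C_0$ depends only on $q$.
\end{itemize}
\end{theorem}

For $G$ large, the set $F=F_G$ satisfies
$$
\int_F|u|^2\geq(1-\epsilon)\int_{\K\times\T}|u|^2
\qquad\text{and}\qquad
\sup_{a,b\in\K}\int_\T\one_F(a+bt,t)\,dt\leq\epsilon.
$$
So a wave can keep nearly all of its mass in a set which every classical trajectory avoids nearly all of the time. Since the weight here is an indicator function, no $L^r$ or Orlicz average along lines can restore the Mizohata--Takeuchi inequality for the parabola over $\K$.

For $m\geq0$ let $V_m=B_m/B_{-m}$, a vector space of dimension $2m$ over $\F$. A \emph{pattern of size $m$} is a function on $B_m\times\T$ of the form
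$$
U=\sum_{v\in V_m}\widehat U(v)E_v,\qquad \widehat U(v)\in\mathbb{C}.
$$
Every wave restricts to a pattern of each sufficiently large size (see Section \ref{properties}).

\begin{theorem}[Universality]\label{universal}
Let $U\neq0$ be a pattern of size $m$, let $\cJ\subseteq\T$ be a nonempty finite union of balls, and let $0<\epsilon<1$. There are a nonzero wave $u$ and finitely many disjoint sets $\cJ_i=t_i+X^{-2k_i}\cJ\subseteq\T$, of total measure at least $1-\epsilon$, with the following property. For each $i$ there are a constant $A_i>0$ and finitely many charts $\gamma$, with second component $t_i+X^{-2k_i}s$, such that the sets $\gamma(B_m\times\cJ)$ are disjoint,
$$
|u\circ\gamma|=A_i|U|\quad\text{on }B_m\times\cJ,
$$
and $u$ vanishes on the rest of $\K\times\cJ_i$.
\end{theorem}

We make two comments on the scope of these results. First, the number of scales in the construction grows extremely quickly with $G$, and we claim nothing about Bochner--Riesz means of positive order. Secondly, the proof uses finite additive subgroups of $\K$, which have no counterpart in $\R$ or $\mathbb{Q}_p$. Its bearing on the euclidean problem is that \eqref{oneweight} cannot be proved using only tools which are equally valid over $\K$, such as wave packet decompositions, Kakeya estimates, $L^4$ orthogonality and parabolic rescaling. An earlier obstruction in this spirit, for the Mizohata--Takeuchi conjecture itself, is due to Guth (see \cite{CIW}). It concerns objects satisfying certain wave packet axioms, whereas ours consists of exact solutions.

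\subsection*{The ideas behind the proof of Theorem \ref{main}}
We sum wave packets over an $\F$-subspace $L$ of phase space, with coefficients given by a quadratic character multiplied by $\widehat U$. At time $t$ the packets which overlap form the cosets of a subspace $N_t$, so the wave is locally a twisted Gauss sum over $N_t$. If $N_t$ is large and contains all frequencies at its top $2m$ scales, then for a random quadratic form this sum reproduces $U$ exactly, with a probability bounded below in terms of $m$ and $q$ alone. This succeeds for a small fixed proportion of the times. A Besicovitch construction then allows us to enlarge $N_t$ at the times where we failed, without changing it at the times where we succeeded, and to try again. The chance of success does not deteriorate, and Theorem \ref{universal} follows.

Concentration alone is not enough, since a line might follow the wave. We therefore exhibit one explicit solution whose zero set meets every trajectory, and plant copies of $U$ wherever it is nonzero. Alternating this step with Theorem \ref{universal} gives Theorem \ref{concentration}. The weight in Theorem \ref{main} is a slowly increasing function of the number of sets $F_j$ containing a point.

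Several ingredients have well-known antecedents. The Besicovitch construction is a linear version of the Perron tree as used in \cite{Fe,K}. Compressing it at prescribed times recalls Falconer's theorem on prescribed projections \cite{Fa}, and Kakeya sets over $\K$ were constructed in \cite{DH}. Our waves are stabiliser encodings in the sense of \cite{Go}, and the recovery of $U$ is modelled on quantum teleportation \cite{Tel}. The explicit solution was suggested by the negativity of discrete Wigner functions and its relation to contextuality \cite{Gr,HWVE}.

Sections \ref{properties} and \ref{algebra} contain preliminaries. In Section \ref{reduction} we reduce Theorem \ref{concentration} to Theorem \ref{universal}, which is proved in Sections \ref{besicovitch} and \ref{universalproof}. Theorem \ref{main} is proved in Section \ref{mainproof}.

\section{Properties of the wave packets}\label{properties}

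The character $e$ is trivial on $\A$ and on $B_{-1}$, and $B_iB_j=B_{i+j-1}$. Hence, for $v\in B_m$, the restriction of $E_v$ to $B_m\times\T$ depends only on the class of $v$ in $V_m$, so patterns are well defined. Every $\F$-linear functional on $V_m$ has the form $v\mapsto\res(yv)$ with $y\in B_m$. We shall often use the Galilean identity
\begin{equation}\label{galileo}
E_{\eta+\xi}(x,t)=E_\eta(x,t)E_\xi(x-\eta t,t).
\end{equation}
Since $\int_\T e(\eta x)\,d\eta=\one_\T(x)$, and $e(\eta^2t/2)=1$ for $\eta,t\in\T$, it gives
\begin{equation}\label{packet}
\varphi_{a,b}(x,t)=E_b(x,t)\one_\T(x-a-bt),\qquad t\in\T.
\end{equation}
In particular the functions $\varphi_{a,b}(\cdot,0)$ are orthonormal. We say that a wave has \emph{size $m$} if it involves only packets with $a,b\in\A_m$. On $\K\times\T$ such a wave is supported in $B_m\times\T$, where it is a pattern of size $m$.

For $z=(a,b)\in\A^2$ and $t\in\T$ write $\varphi_z=\varphi_{a,b}$, $b(z)=b$ and
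$$
\pi_tz=a+[bt].
$$
The map $\pi_t$ is $\F$-linear, and the support of $\varphi_z(\cdot,t)$ is $\pi_tz+\T$. A \emph{configuration} is a finite-dimensional $\F$-subspace $L\subseteq\A^2$ on which $z\mapsto b(z)$ is injective. We set
$$
N_t(L)=\{z\in L:\pi_tz=0\}.
$$
At time $t$, two packets from $L$ have the same support if they lie in the same coset of $N_t(L)$, and have disjoint supports otherwise.

A \emph{segment} is the image of a ball under an affine parametrisation of a line. Two segments of the same line are nested or disjoint. A line which meets a box meets it in a segment.

\subsubsection*{Notation} Subspaces, dimensions, linear maps and bilinear forms are over $\F$ from now on. Lines and charts are over $\K$. Constants implicit in $\gtrsim$ depend only on $q$.

\section{Some random linear algebra}\label{algebra}

Let $\beta$ be a symmetric bilinear form on a finite-dimensional space $Z$, with radical $\rad\beta$, and let $l$ be a linear functional on $Z$. Expanding the square gives the standard identity
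\begin{equation}\label{gauss}
\Bigl|\sum_{z\in Z}\chi\bigl(\tfrac12\beta(z,z)+l(z)\bigr)\Bigr|^2=\#Z\sum_{z\in\rad\beta}\chi(l(z)).
\end{equation}
The right-hand side is $0$ or $\#Z\cdot\#\rad\beta$, and it equals $\#Z$ if $\beta$ is nondegenerate.

\begin{lemma}\label{nondeg}
Let $Z^0\subseteq Z$ with $\dim Z>2\dim Z^0$. A uniformly random symmetric extension to $Z$ of a given symmetric form on $Z^0$ is nondegenerate with probability at least $1/3$.
\end{lemma}
\begin{proof}
A vector $z\notin Z^0$ lies in the radical with probability $q^{-\dim Z}$. A nonzero $z\in Z^0$ does so with probability at most $q^{\dim Z^0-\dim Z}$. The expected number of nonzero vectors in the radical is therefore at most $1+1/q\leq4/3$. A degenerate form has at least $q-1\geq2$ of them.
\end{proof}

Fix $m$ and write $V=V_m$. Let $N$ be a finite-dimensional space with a symmetric form $\beta$ and linear maps $\iota,\lambda:N\to V$. We say that $(\beta,\iota,\lambda)$ is \emph{decodable} if there is a linear map $\theta:V^*\oplus V\to N$ such that
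\begin{equation}\label{decodable}
\iota\theta(\mu,v)=\lambda\theta(\mu,v)=v,\qquad
\beta(\theta(\mu,v),z)=\mu(\lambda z-\iota z)
\end{equation}
for all $\mu\in V^*$, $v\in V$ and $z\in N$. What matters in the next lemma is that the bound does not depend on $N^0$ or $N$.

\begin{lemma}\label{random}
Let $\iota:N\to V$ be onto, let $N^0\subseteq\ker\iota$, and suppose that
$$\dim\ker\iota>2\dim N^0+2m.$$
Extend a given symmetric form $\beta$ on $N^0$ and a given linear map $\lambda:N^0\to V$ to $N$, uniformly and independently at random. Then $(\beta,\iota,\lambda)$ is decodable with probability at least $\frac13q^{-16m^2-2m}$.
\end{lemma}
\begin{proof}
Let $d=2m=\dim V$. Choose $Z$ of codimension $d$ in $\ker\iota$ and containing $N^0$, and choose a complement $Y$ of $Z$ in $N$. We may identify $Y$ with $V^*\oplus V$ so that $\iota(\mu,v)=v$. By Lemma \ref{nondeg}, $\beta|_Z$ is nondegenerate with probability at least $1/3$. Condition on such a value of $\beta|_Z$, and on $\lambda|_Z$. The number of extensions of this pair to $N$ is
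$$
q^{2d\dim Z+d(2d+1)+2d^2},
$$
and they are equally likely.

Given a linear map $P:Y\to Z$, let $\theta y=y+Py$, so that $N=Z\oplus\theta Y$. Define an extension by
$$
\lambda\theta(\mu,v)=v,\qquad\beta(\theta(\mu,v),z)=\mu(\lambda z)\ \ (z\in Z),\qquad\beta|_{\theta Y}=0.
$$
It satisfies \eqref{decodable}, because $\iota=0$ on $Z$ and $\lambda=\iota$ on $\theta Y$. If $P$ and $P'$ give the same extension, then $\beta(Py-P'y,z)=0$ for all $y\in Y$ and $z\in Z$, so $P=P'$. Thus at least $q^{2d\dim Z}$ extensions are decodable, which is a proportion $q^{-4d^2-d}$.
\end{proof}

\section{The reduction of Theorem \ref{concentration} to Theorem \ref{universal}}\label{reduction}

For $x\in\K$ let $x_1$ and $x_2$ denote, in this section only, the coefficients of $X^{-1}$ and $X^{-2}$. Consider the periodic solution
$$
\psi=\sum_{b\in\A_2}\psi_bE_b,\qquad \psi_{b_0+b_1X}=\chi(b_1)-\chi(-b_1),
$$
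and the set of $2q$ times
$$
\mathcal{T}=\{\tau_1X^{-1}+\tau_2X^{-2}:\tau_1\in\F,\ \tau_2\in\{0,1\}\}.
$$
The function $\psi$ depends on $x$ only through $(x_1,x_2)$.

\begin{lemma}\label{block}
If $\tau\in\mathcal T$ and $x_1=x_2=0$, then $\psi(x,\tau)=0$. Moreover, for all $a,p\in\K$ there is a $\tau\in\mathcal T$ with $\psi(a+p\tau,\tau)=0$.
\end{lemma}
\begin{proof}
For $\tau\in\mathcal T$ we have
$$
\psi(x,\tau)=\sum_\pm\pm\sum_{b_0,b_1\in\F}\chi\bigl(b_0x_1-\tfrac12b_0^2\tau_1+b_1(x_2\pm1-b_0\tau_2)\bigr).
$$
If $\tau_2=0$ and $x_2=0$, both sums over $b_1$ vanish. If $\tau_2=1$, the sum over $b_1$ forces $b_0=x_2\pm1$, and the two remaining terms cancel when $x_1=x_2\tau_1$. The first claim follows.

Let $p^{(i)}$ be the coefficient of $X^i$ in $p$. At $x=a+p\tau$,
$$
x_1=a_1+p^{(0)}\tau_1+p^{(1)}\tau_2,\qquad x_2=a_2+p^{(-1)}\tau_1+p^{(0)}\tau_2.
$$
We can make $x_2=0$ with $\tau_2=0$ unless $p^{(-1)}=0$ and $a_2\neq0$. In that case take $\tau_2=1$. Then $x_1-x_2\tau_1=a_1+p^{(1)}-a_2\tau_1$, which vanishes for some $\tau_1$.
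\end{proof}

\begin{propn}\label{gadget}
Let $U\neq0$ be a pattern of size $m$. Put $k=m+2$ and $\cJ=\mathcal T+B_{-2k}$. There is a pattern $\Theta\neq0$ of size $2k$ such that
\begin{equation}\label{product}
\Theta(x_0+X^{-k}y,\tau+X^{-2k}s)=\psi(x_0,\tau)U(y,s)
\end{equation}
for $x_0\in B_{2k}\cap X^{-2}\A$, $\tau\in\mathcal T$ and $(y,s)\in B_m\times\T$. The boxes $(x_0+B_{-2})\times(\tau+B_{-2k})$ partition $B_{2k}\times\cJ$. If $W$ is the union of those with $\psi(x_0,\tau)\neq0$, then every line $\ell$ satisfies
\begin{equation}\label{porous}
|\ell\cap W|\leq(1-c_0)|\ell\cap(B_{2k}\times\cJ)|.
\end{equation}
\end{propn}
\begin{proof}
Represent $V_m$ by the span of $X^{-m},\dots,X^{m-1}$, so that $X^kv\in X^2\A$, and set
$$
\Theta=\sum_{b\in\A_2}\sum_{v\in V_m}\psi_b\widehat U(v)E_{b+X^kv}.
$$
The frequencies are distinct elements of $\A_{2k}$, so $\Theta$ is a nonzero pattern of size $2k$. Expand the phase of $E_{b+X^kv}$ at the point in \eqref{product}. The terms $X^kvx_0$, $bX^kv\tau$ and $X^{2k}v^2\tau$ lie in $\A$. The terms $bX^{-k}y$, $b^2X^{-2k}s$ and $bvX^{-k}s$ lie in $B_{-1}$. What is left gives $E_b(x_0,\tau)E_v(y,s)$, and \eqref{product} follows.

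For \eqref{porous}, suppose first that $\ell$ is the line $x=a+pt$ with $p\in B_{2k+1}$. Then $p\T\subseteq B_{2k}$, so we may assume that $a+pt\in B_{2k}$ for all $t\in\T$. Take $\tau$ as in Lemma \ref{block}. The elements $h\in B_{-2k}$ with $(ph)_1=(ph)_2=0$ form a subgroup of index at most $q^2$, and at each such time $\tau+h$ the line lies outside $W$. These times make up a proportion at least $1/(2q^3)$ of $\cJ$.

Any other line can be parametrised by $x$, and its intersection with each set $B_{2k}\times(\tau+B_{-2k})$ is then invariant under translation of $x$ by $\T$. A proportion $q^{-2}$ of this intersection has $x_1=x_2=0$, and so lies outside $W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{concentration}, given Theorem \ref{universal}]
We use induction on $G$, with the additional requirement that $u$ has size $m$ and $F_0=B_m\times\T$ for some $m$. For $G=0$ take $u=\varphi_{0,0}$, $m=0$ and $T=\T$.

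Suppose that $u$, $T$ and $F_0,\dots,F_G$ have been found for $G$ and $\epsilon/2$. Apply Proposition \ref{gadget} to $U=u|_{F_0}$. Then apply Theorem \ref{universal} to $\Theta$, $\cJ$ and $\epsilon/2$, obtaining a wave $u'$ and charts $\gamma$. Let $\gamma'$ run over the charts in \eqref{product} with $\psi(x_0,\tau)\neq0$, and put
$$
F'_{j+1}=\bigcup_{\gamma,\gamma'}\gamma\circ\gamma'(F_j),\qquad0\leq j\leq G.
$$
These unions are disjoint. Let $F'_0=B_{m'}\times\T$, with $m'$ so large that $u'$ has size $m'$ and $F'_0$ contains all the sets $\gamma(B_{2k}\times\cJ)$.

Charts preserve lines, and ratios of measures on lines. Property (i) is therefore inherited for $j\geq1$. For $j=0$ it follows by summing \eqref{porous} over the disjoint sets $\gamma(B_{2k}\times\cJ)$. Now let
$$
T'=\bigcup_i\bigl(t_i+X^{-2k_i}(\mathcal T+X^{-2k}T)\bigr),
$$
so that $|T'|=|T|\sum_i|\cJ_i|\geq1-\epsilon$. Each $t\in T'$ determines $i$, $\tau\in\mathcal{T}$ and $s\in T$. At that time $u'$ vanishes except at points $\gamma\circ\gamma'(y,s)$ with $y\in B_m$, where its modulus is $A_i|\psi(x_0,\tau)||u(y,s)|$. This gives (ii). It also gives (iii), with $C_0$ the largest ratio of two nonzero values of $|\psi|$ on $\K\times\mathcal T$.
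\end{proof}

\section{A Besicovitch construction}\label{besicovitch}

If $N\subseteq\A^2$ is a subspace with $b(N)\subseteq B_{k+m}$, we define $\iota_k:N\to V_m$ by
$$
\iota_kz=X^{-k}b(z)\pmod{B_{-m}}.
$$
The following proposition creates overlaps of a prescribed shape during a ball of times $I$, and no new overlaps at any other time.

\begin{propn}\label{perron}
Let $L$ be a configuration, let $I\subseteq\T$ be a ball, let $m\geq0$, and let $\nu$ be an integer exceeding $\dim N_t(L)$ for all $t\in I$. There are a configuration $L'\supseteq L$ and a finite union of balls $I'\subseteq I$ with $|I'|\geq\frac14q^{-2m}|I|$ such that the following hold.
\begin{itemize}
\item[(i)] $N_t(L')=N_t(L)$ for all $t\in\T\setminus I$.
\item[(ii)] For each $t_0\in I'$ there is an integer $k\geq m$, bounded uniformly in $t_0$, such that $t_0+B_{-2k}\subseteq I$ and $N_t(L')$ is the same space $N$ for all $t$ in this ball. Moreover $b(N)\subseteq B_{k+m}$, the map $\iota_k:N\to V_m$ is onto, and its kernel has dimension $\nu$ and contains $N_{t_0}(L)$.
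\end{itemize}
\end{propn}
\begin{proof}
Write $I=\tau+B_{-M}$, and choose $D\geq1$ with $L\subseteq\A_D^2$. Then $\dim L\leq D$, and $\pi_tL\subseteq\A_D$ for all $t\in\T$. Put
$$
h=\nu+D-\dim L\geq1,\qquad H=h+2m.
$$
Order $\F$ arbitrarily. List the $q^h$ elements $c_1X^{-1}+\cdots+c_hX^{-h}$ in the lexicographic order of $(c_1,\dots,c_h)$, repeating each of them $H$ times in succession. Call the resulting sequence $\sigma_1,\sigma_2,\dots,\sigma_{Hq^h}$. Let $\rho_j$ be independent uniformly random elements of $\A_D$, and set
$$
b_j=X^{D+M+j},\qquad z_j=\bigl(\rho_j-[b_j(\tau+X^{-M}\sigma_j)],\;b_j\bigr).
$$
Let $L'$ be the span of $L$ and the $z_j$. It is a configuration. Writing $t=\tau+X^{-M}t'$, we have
$$
\pi_tz_j=\rho_j+[X^{D+j}(t'-\sigma_j)].
$$
Let $d_j=j+\deg(t'-\sigma_j)$. Then $\pi_tz_j$ has degree $D+d_j$ if $d_j\geq0$, and lies in $\A_D$ otherwise.

If $t\notin I$ then $\deg t'\geq0$, so the numbers $d_j=j+\deg t'$ are positive and distinct. The $\pi_tz_j$ are then independent modulo $\A_D$, which proves (i).

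Call $t\in I$ \emph{admissible} if $\deg(t'-\sigma)=-H-1$ for some listed element $\sigma\neq\sigma_1$. The admissible times make up a proportion
$$
(1-q^{-h})(1-q^{-1})q^{-2m}\geq\tfrac49q^{-2m}
$$
of $I$. Fix one, and let $\sigma$ occupy the positions $j_0<j\leq j_0+H$. Note that $j_0\geq H$.

For $j\leq j_0$, the number $\deg(t'-\sigma_j)$ lies in $[-h,-1]$, and by the lexicographic ordering it is nonincreasing in $j$. Thus $d_1\leq0$, and $d_{j+1}\leq d_j+1$ for $j<j_0$. It follows that $d_1,\dots,d_{j_0}$ include every integer between $0$ and their maximum $d^*$, and that
$$
0\leq j_0-h\leq d^*\leq j_0-1.
$$
For $j>j_0$, the number $\deg(t'-\sigma_j)$ is nondecreasing, so $d_j$ is strictly increasing. Also $d_j=j-H-1$ for $j_0<j\leq j_0+H$. The index $j^*=d^*+H+1$ satisfies
$$
j_0+2m<j^*\leq j_0+H,\qquad d_{j^*}=d^*.
$$
Hence $d_j\leq d^*$ for $j\leq j^*$, while the $d_j$ with $j>j^*$ are distinct and exceed $d^*$.

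Let $L^+$ be the span of $L$ and the $z_j$ with $j\leq j^*$, and let $L^-$ be the span of $L$ and the $z_j$ with $j\leq j^*-2m$. We have shown that
$$
N_t(L')\subseteq L^+,\qquad\pi_tL^+\subseteq\A_{D+d^*+1}=\pi_tL^-+\A_D.
$$
The vectors $(c_j)\in\F^{j^*-2m}$ with $\sum c_j\pi_tz_j\in\A_D$ therefore form a subspace $C$ of dimension $j^*-2m-(d^*+1)=h$. This subspace does not depend on the $\rho_j$. Consequently $(c_j)\mapsto\sum c_j\pi_tz_j$ is a uniformly random linear map from $C$ to $\A_D/\pi_tL$. The target has dimension $D-\dim L+\dim N_t(L)\leq h-1$. Each nonzero functional on it annihilates the image with probability $q^{-h}$, so the map is onto with probability at least $1-1/q\geq2/3$. In that event
\begin{equation}\label{full}
\pi_tL^-=\pi_tL^+=\A_{D+d^*+1}.
\end{equation}
By Fubini's theorem we may fix the $\rho_j$ so that the set $I'$ of admissible times satisfying \eqref{full} has measure at least $\frac8{27}q^{-2m}|I|$. Membership of $I'$ depends on only finitely many coefficients of $t$, so $I'$ is a finite union of balls.

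Let $t_0\in I'$, $N=N_{t_0}(L')$ and $k=D+M+j^*+1-m$. Then $b(L^+)\subseteq B_{k+m}$, and $\iota_k$ maps $L^+$ onto $V_m$ with kernel $L^-$. By \eqref{full} we have $N+L^-=L^+$, so $\iota_k$ maps $N$ onto $V_m$. Its kernel $N\cap L^-$ contains $N_{t_0}(L)$ and has dimension
$$
\dim L+j^*-2m-(D+d^*+1)=\dim L+h-D=\nu.
$$
Finally, $k\geq M+H+m+2$. Adding an element of $B_{-2k}$ to $t_0$ therefore keeps it admissible, and changes neither the numbers $d_j$ nor the restriction of $\pi_t$ to $L^+$. So it does not change $N_t(L')$.
\end{proof}

\section{The proof of Theorem \ref{universal}}\label{universalproof}

Fix $U$, $m$ and $\cJ$, and write $V=V_m$. A \emph{code} is a triple $(L,Q,\lambda)$, where $L$ is a configuration, $Q$ is a symmetric form on $L$, and $\lambda:L\to V$ is linear. Its wave is
\begin{equation}\label{codewave}
u=\sum_{z\in L}\chi\bigl(\tfrac12Q(z,z)\bigr)\widehat U(\lambda z)\varphi_z.
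\end{equation}
For $t\in\T$ put
\begin{equation}\label{betat}
\beta_t(z,z')=Q(z,z')-\res\bigl(b(z)b(z')t\bigr).
\end{equation}
A pair $(t_0,k)$, with $t_0\in\T$ and $k\geq m$, is \emph{resonant} for the code if there is a subspace $N\subseteq L$ such that
\begin{itemize}
\item[(a)] $N_t(L)=N$ for all $t$ in the \emph{window} $t_0+X^{-2k}\cJ$;
\item[(b)] $b(N)\subseteq B_{k+m}$, and $(\beta_{t_0},\iota_k,\lambda)$ is decodable on $N$.
\end{itemize}

\begin{lemma}\label{decode}
If $(t_0,k)$ is resonant, then the wave \eqref{codewave} is nonzero, and on the window $t_0+X^{-2k}\cJ$ it has the structure described in Theorem \ref{universal}.
\end{lemma}
\begin{proof}
By \eqref{decodable}, $\lambda$ is onto. Hence some coefficient in \eqref{codewave} is nonzero, and $u\neq0$.

Write $\beta=\beta_{t_0}$ and $\iota=\iota_k$. By (a) and \eqref{packet}, during the window the packets in a coset $z_0+N$, with $z_0=(a_0,b_0)$, all have support $\{x-b_0t\in a_0+\T\}$. Different cosets have disjoint supports. Each of these supports is partitioned by the sets $\gamma(B_m\times\cJ)$, where
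$$
\gamma(y,s)=(x_0+X^{-k}y+b_0t,\;t),\qquad t=t_0+X^{-2k}s,
$$
and $x_0$ runs over representatives of $a_0+\T$ modulo $B_{m-k}$. By \eqref{galileo}, for $z\in N$,
$$
E_{b_0+b(z)}\circ\gamma=(E_{b_0}\circ\gamma)\,E_{b(z)}(x_0,t_0)\,E_{\iota z}.
$$
Let $l(z)=Q(z_0,z)+\res(b(z)x_0)$ and $\omega(z)=\chi(\frac12\beta(z,z)+l(z))$. On $B_m\times\cJ$ we obtain
\begin{equation}\label{local}
|u\circ\gamma|=\Bigl|\sum_{v,h\in V}\Gamma(v,h)\widehat U(\lambda z_0+v+h)E_v\Bigr|,
\qquad
\Gamma(v,h)=\sum_{\substack{z\in N:\ \iota z=v\\ \lambda z-\iota z=h}}\omega(z).
\end{equation}

Take $\theta$ as in \eqref{decodable}. Since $l\circ\theta$ is linear, there are $h_0\in V$ and $y_0\in B_m$ with
$$l(\theta(\mu,v))=-\mu(h_0)+\res(y_0v).$$
By \eqref{decodable}, $\beta$ vanishes identically on the range of $\theta$. The substitution $z\mapsto z+\theta(\mu,v')$ therefore gives
$$
\Gamma(v+v',h)=\chi(\mu(h-h_0))\,e(y_0v')\,\Gamma(v,h)
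$$
for all $\mu$ and $v'$. Taking $v'=0$ shows that $\Gamma(v,h)=0$ unless $h=h_0$. Taking $\mu=0$ shows that $\Gamma(v,h_0)=e(y_0v)\Gamma(0,h_0)$. Let $v_0\in B_m$ represent $\lambda z_0+h_0$. By \eqref{local} and \eqref{galileo},
\begin{align*}
|u\circ\gamma(y,s)|&=|\Gamma(0,h_0)|\Bigl|\sum_{v\in V}\widehat U(v+v_0)E_v(y+y_0,s)\Bigr|\\
&=|\Gamma(0,h_0)|\,|U(y+y_0+v_0s,s)|.
\end{align*}
The map $(y,s)\mapsto(y+y_0+v_0s,s)$ preserves $B_m\times\cJ$, and we absorb its inverse into $\gamma$.

Finally, $\Gamma(0,h_0)$ is either an empty sum or a Gauss sum over a coset of $Z=N\cap\ker\iota\cap\ker\lambda$. By \eqref{gauss} its modulus is either $0$ or $(\#Z\cdot\#\rad(\beta|_Z))^{1/2}$, and the latter number does not depend on $z_0$ or $x_0$. We discard the charts for which it is $0$.
\end{proof}

It remains to find a code with resonant pairs whose windows are disjoint and nearly fill $\T$. Let $\kappa=\frac1{12}q^{-16m^2-4m}|\cJ|$.

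\begin{lemma}\label{step}
Let $(L,Q,\lambda)$ be a code and let $I\subseteq\T$ be a ball. The code has an extension with finitely many resonant pairs whose windows are disjoint, lie in $I$, and have total measure at least $\kappa|I|$. Every resonant pair of the original code whose window is disjoint from $I$ is resonant for the extension.
\end{lemma}
\begin{proof}
Apply Proposition \ref{perron} with $\nu=2\dim L+2m+1$. Extend $Q$ and $\lambda$ to $L'$ uniformly and independently at random. By Proposition \ref{perron}(i), the last assertion holds for every such extension.

Let $t_0\in I'$, with $k$ and $N$ as in Proposition \ref{perron}(ii), and let $N^0=N\cap L=N_{t_0}(L)$. A basis of a complement of $N^0$ in $N$ is independent modulo $L$. Hence the restrictions of $\beta_{t_0}$ and $\lambda$ to $N$ are independent, uniformly random extensions of their fixed restrictions to $N^0$. By Lemma \ref{random}, $(t_0,k)$ is resonant with probability at least $\frac13q^{-16m^2-2m}$.

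So for some extension, the set of $t_0\in I'$ giving resonant pairs has measure at least $\kappa|I|/|\cJ|$. This set is covered by the corresponding balls $t_0+B_{-2k}\subseteq I$, of which finitely many are distinct. Choose one resonant pair for each maximal ball. These balls are disjoint, and each window occupies a proportion $|\cJ|$ of its ball.
\end{proof}

We now complete the proof of Theorem \ref{universal}. Begin with $L=0$ and no windows. At any stage, the part of $\T$ not covered by the chosen windows is a finite disjoint union of balls. Apply Lemma \ref{step} to each of these balls in turn. All pairs chosen earlier remain resonant, and the uncovered measure is multiplied by at most $1-\kappa$. Since $\kappa$ does not depend on the code, after finitely many repetitions the uncovered measure is at most $\epsilon$. The theorem follows by applying Lemma \ref{decode} to the final code.\qed

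\section{The proof of Theorem \ref{main}}\label{mainproof}

We write points of $\K^n$ as $(x,t)$, with $x=(x_1,\dots,x_{n-1})$. For each $G\geq1$ take $u$, $T$ and $F_j=F^G_j$ from Theorem \ref{concentration}, with $|T|\geq1/2$. Let
$$\Omega_G=\{(x,t):(x_1,t)\in F^G_G\}.$$

\subsection{A solution in $n$ variables}
If $n=2$, let $\mathbf u=u$ and $\mathsf m=\|\mathbf u(\cdot,0)\|_2^2$. By Theorem \ref{concentration}(ii),
\begin{equation}\label{strong}
\int_{\Omega_G}|\mathbf u|^2\geq\mathsf m/2.
\end{equation}

If $n\geq3$, we use the variable $x_2$ to make the amplitude nearly independent of time. Partition $T$ into finitely many balls $I$, on each of which $\|u(\cdot,t)\|_\infty$ has a constant value $\alpha_I>0$. Choose a large $\Lambda$ and integers $\nu_I\geq1$ with $\Lambda^2\leq q^{\nu_I}\alpha_I^2<q\Lambda^2$. Starting from $L=0$, apply Proposition \ref{perron} to each $I$ in turn, with $m=0$ and $\nu=\nu_I$. This is permitted, since $N_t=0$ on $I$ until its turn comes. We obtain a configuration $L$ with $\dim N_t(L)=\nu_I$ on at least a quarter of each $I$.

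By Lemma \ref{nondeg} and Fubini's theorem, there is a symmetric form $Q$ on $L$ such that the form \eqref{betat} is nondegenerate on $N_t(L)$ for at least a third of these times. Call the set of such times $T'$, so that $|T'|\geq1/24$. Let $\widetilde u=\sum_{z\in L}\chi(\frac12Q(z,z))\varphi_z$. By \eqref{packet} and \eqref{gauss}, for $t\in T'\cap I$ the function $|\widetilde u(\cdot,t)|$ takes only the values $0$ and $q^{\nu_I/2}$. Put
$$
\mathbf u(x,t)=u(x_1,t)\,\widetilde u(x_2,t)\prod_{3\leq i<n}\varphi_{0,0}(x_i,t),\qquad \mathsf m=\|\mathbf u(\cdot,0)\|_2^2.
$$
On $\K^{n-1}\times T'$, the function $\mathbf u$ is supported in $\Omega_G$, its squared $L^2$ norm is at least $\mathsf m/24$, and the nonzero values of $|\mathbf u|$ lie in $[C_0^{-G}\Lambda,q^{1/2}\Lambda]$. This range is covered by $O(G)$ dyadic intervals. Hence there is an $\alpha>0$ with
\begin{equation}\label{weak}
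\alpha^2\,|\Omega_G\cap\{|\mathbf u|>\alpha\}|\gtrsim\mathsf m/G.
\end{equation}

\subsection{Passage to the ball multiplier}
For $\delta\in\K$ let $S_\delta$ be the operator with multiplier $\one_\square(-2\tau-\xi\cdot\xi-\delta^2\tau^2)$, where $(\xi,\tau)$ is dual to $(x,t)$. The set $\square$ consists of the series of even degree whose leading coefficient is a square. So $\sigma\mapsto\one_\square(-2\sigma)$ is not almost everywhere constant on $\T$, and there is a nonzero $t_*\in\A$ for which
$$
c_*=\int_\T\one_\square(-2\sigma)e(-\sigma t_*)\,d\sigma\neq0.
$$
Let
$$
f(x,t)=\mathbf u(x,t)\one_{t_*+\T}(t)=\mathbf u(x,t)\int_\T e(\sigma(t-t_*))\,d\sigma.
$$
Then $\|f\|_2^2=\mathsf m$. The frequencies of $\mathbf u(x,t)e(\sigma t)$ satisfy $-2\tau-\xi\cdot\xi=-2\sigma$, and $e(\sigma t)=1$ for $\sigma,t\in\T$. Therefore
$$
S_0f=c_*\mathbf u\quad\text{on }\K^{n-1}\times\T.
$$
Since $\one_\square$ is locally constant away from $0$, dominated convergence gives $S_\delta f\to S_0f$ in $L^2$ as $\delta\to0$. By \eqref{strong} and \eqref{weak}, we may fix $\delta=\delta_G\neq0$ such that
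\begin{equation}\label{lower}
\begin{aligned}
\|S_\delta f\|^2_{L^2(\Omega_G)}&\gtrsim\|f\|_2^2&&\text{if }n=2,\\
\|S_\delta f\|^2_{L^{2,\infty}(\Omega_G)}&\gtrsim G^{-1}\|f\|_2^2&&\text{if }n\geq3.
\end{aligned}
\end{equation}

Choose $t_G\in\K$ so that the bounded sets $t_G+\delta_G^{-2}(\T\cup(t_*+\T))$, $G\geq1$, are pairwise disjoint. Put
$$
\Phi_G(x,t)=(\delta_Gx,\delta_G^2(t-t_G)),\qquad f_G(x,t)=e(t)f(\Phi_G(x,t)).
$$
Because $1-\delta^2\xi\cdot\xi-(1+\delta^2\tau)^2=\delta^2(-2\tau-\xi\cdot\xi-\delta^2\tau^2)$, we have
\begin{equation}\label{conj}
|Sf_G|=|S_{\delta_G}f|\circ\Phi_G.
\end{equation}

\subsection{The weight}
For $j\geq0$ let $\mathcal F_j$ be the union, over $G\geq\max(j,1)$, of the sets
$$\{(x_1,t):(\delta_Gx_1,\delta_G^2(t-t_G))\in F^G_j\}.$$
The sets $\mathcal F_j$ decrease with $j$, each is a disjoint union of boxes, and they satisfy Theorem \ref{concentration}(i) for every $j$. For a small $\eta>0$ define
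$$
g=\sum_{j\geq0}\one_{\mathcal F_j},\qquad w(x,t)=\exp\bigl(\eta\sqrt{g(x_1,t)}\bigr).
$$
These functions are finite everywhere. We have $w=1$ on the support of $f_G$, and $w=e^{\eta\sqrt{G+1}}$ on $\Phi_G^{-1}\Omega_G$. By \eqref{lower} and \eqref{conj},
$$
\frac{\|Sf_G\|^2_{L^2(w)}}{\|f_G\|^2_{L^2(w)}}\gtrsim e^{\eta\sqrt G}\quad(n=2),
\qquad
\frac{\|Sf_G\|^2_{L^{2,\infty}(w)}}{\|f_G\|^2_{L^2(w)}}\gtrsim\frac{e^{\eta\sqrt G}}{G}\quad(n\geq3).
$$
Both lower bounds tend to infinity with $G$.

It remains to prove \eqref{A1}. Let $\Sigma$ be a segment of a line $\ell\subseteq\K^2$, and let $j=\min_\Sigma g$. Then $\Sigma\not\subseteq\mathcal F_j$. If a box $R$ of $\mathcal F_j$ meets $\Sigma$, the segment $\ell\cap R$ does not contain $\Sigma$, and so is contained in $\Sigma$. Applying Theorem \ref{concentration}(i) repeatedly inside each such box gives
$$
|\Sigma\cap\{g>j+i\}|=|\Sigma\cap\mathcal F_{j+i}|\leq(1-c_0)^i|\Sigma|,\qquad i\geq0.
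$$
Since $\sqrt{j+i}\leq\sqrt j+\sqrt i$, for every $\rho>0$ we obtain
$$
\frac1{|\Sigma|}\int_\Sigma e^{\rho\sqrt g}\leq K(\rho)\min_\Sigma e^{\rho\sqrt g},
\qquad
K(\rho)=1+\sum_{i\geq1}(1-c_0)^{i-1}\bigl(e^{\rho\sqrt i}-1\bigr).
$$
Here $K(\rho)$ is finite for all $\rho$, and tends to $1$ as $\rho\to0$.

A segment in $\K^n$ projects affinely onto a segment or a point in the $(x_1,t)$-plane. Hence $w^r$ satisfies the $A_1$ condition on every line in $\K^n$, with constant $K(r\eta)$. A parallelepiped containing a point $y$ has the form $y+\T v_1+\cdots+\T v_n$. Averaging in one direction at a time gives
$$
\cN(w^r)\leq K(r\eta)^nw^r.
$$
In particular $w$ is locally integrable, and \eqref{A1} holds once $\eta$ is so small that $K(\eta)^n\leq1+\epsilon$.\qed

\begin{thebibliography}{99}

\bibitem{BB} D. Beltran and J. Bennett, \emph{Subdyadic square functions and applications to weighted harmonic analysis}, Adv. Math. 307 (2017), 72--99.

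\bibitem{Tel} C. H. Bennett, G. Brassard, C. Cr\'epeau, R. Jozsa, A. Peres and W. K. Wootters, \emph{Teleporting an unknown quantum state via dual classical and Einstein--Podolsky--Rosen channels}, Phys. Rev. Lett. 70 (1993), 1895--1899.

\bibitem{B} J. Bennett, \emph{Optimal control of singular Fourier multipliers by maximal operators}, Anal. PDE 7 (2014), 1317--1338.

\bibitem{BCSV} J. Bennett, A. Carbery, F. Soria and A. Vargas, \emph{A Stein conjecture for the circle}, Math. Ann. 336 (2006), 671--695.

\bibitem{BH} J. Bennett and S. Harrison, \emph{Weighted norm inequalities for oscillatory integrals with finite type phases on the line}, arXiv:1110.6031.

\bibitem{Ca} H. Cairo, \emph{A counterexample to the Mizohata--Takeuchi conjecture}, arXiv:2502.06137.

\bibitem{C6} H. Cairo, I. Gottlieb Fenves, V. Kova\v{c}, I. Oliveira, D. Zakharov and R. Zhang, \emph{Power loss for the local Mizohata--Takeuchi estimate on smooth hypersurfaces}, arXiv:2611.22465.

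\bibitem{CZ} H. Cairo and R. Zhang, \emph{Power loss for the Mizohata--Takeuchi conjecture on $C^k$ convex hypersurfaces}, arXiv:2512.08064.

\bibitem{CIW} A. Carbery, M. Iliopoulou and H. Wang, \emph{Some sharp inequalities of Mizohata--Takeuchi-type}, Rev. Mat. Iberoam. 40 (2024), 1387--1418.

\bibitem{CRS} A. Carbery, E. Romera and F. Soria, \emph{Radial weights and mixed norm inequalities for the disc multiplier}, J. Funct. Anal. 109 (1992), 52--75.

\bibitem{CS} A. Carbery and A. Seeger, \emph{Weighted inequalities for Bochner--Riesz means in the plane}, Q. J. Math. 51 (2000), 155--167.

\bibitem{CF} A. C\'ordoba and C. Fefferman, \emph{A weighted norm inequality for singular integrals}, Studia Math. 57 (1976), 97--101.

\bibitem{DH} E. Dummit and M. Hablicsek, \emph{Kakeya sets over non-archimedean local rings}, Mathematika 59 (2013), 257--266.

\bibitem{Fa} K. J. Falconer, \emph{Sets with prescribed projections and Nikodym sets}, Proc. London Math. Soc. 53 (1986), 48--64.

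\bibitem{Fe} C. Fefferman, \emph{The multiplier problem for the ball}, Ann. of Math. 94 (1971), 330--336.

\bibitem{Go} D. Gottesman, \emph{Stabilizer codes and quantum error correction}, Ph.D. thesis, Caltech, 1997.

\bibitem{Gr} D. Gross, \emph{Hudson's theorem for finite-dimensional quantum systems}, J. Math. Phys. 47 (2006), 122107.

\bibitem{HWVE} M. Howard, J. Wallman, V. Veitch and J. Emerson, \emph{Contextuality supplies the `magic' for quantum computation}, Nature 510 (2014), 351--355.

\bibitem{K} U. Keich, \emph{On $L^p$ bounds for Kakeya maximal functions and the Minkowski dimension in $\R^2$}, Bull. London Math. Soc. 31 (1999), 213--221.

\bibitem{LRS} S. Lee, K. M. Rogers and A. Seeger, \emph{Improved bounds for Stein's square functions}, Proc. London Math. Soc. 104 (2012), 1198--1234.

\bibitem{S} E. M. Stein, \emph{Some problems in harmonic analysis}, Proc. Sympos. Pure Math. 35, Part 1, Amer. Math. Soc., 1979, 3--20.

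\end{thebibliography}

\end{document}
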